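\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that the dressed electron\\ in a magnetic field has a ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amour, Gr\'ebert and Guillot studied a nonrelativistic electron in a magnetic field parallel to the $x_3$-axis, coupled to photons through an infrared regular cutoff. They proved that, for small coupling and small total momentum along the axis, the reduced Hamiltonian has a ground state whose multiplicity is at most that of the electronic ground state. We deduce both assertions from one elementary inequality between quadratic forms. No ground state of an approximating Hamiltonian is constructed, and neither the photons nor the electron are localized. The hypotheses are unchanged, and the proof covers every momentum smaller than the bare mass.

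\medskip
\textbf{AMS} classification numbers: \textbf{81V10, 81Q10}
\end{abstract}

\tableofcontents

\section{Introduction}

Let an electron of mass $m$ and charge $e$ move in a magnetic field $(0,0,b(x'))$ and an electric potential $V(x')$, where $x'=(x_1,x_2)$. When it is coupled with strength $g$ to the quantized fields $A$ and $B$, its energy is formally
$$
H=\frac1{2m}\big(p-ea(x')-gA(x)\big)^2-\frac e{2m}b(x')\sigma_3+V(x')+H_{ph}-\frac g{2m}\sigma\cdot B(x)
$$
in units where $\hbar=c=1$. The third component $P$ of the total momentum is conserved, so $H$ is a direct integral of reduced Hamiltonians $H(P)$. The main theorem of Amour, Gr\'ebert and Guillot \cite[theorem 3.1]{AGG} asserts that, with an ultraviolet cutoff and an infrared regularization, $H(P)$ has a ground state for small $g$ and $P$. It also bounds the multiplicity.

Their proof has two stages. First an infrared cutoff is imposed and the cutoff Hamiltonian is shown to have a ground state. This long stage, sketched in their appendix, uses a modified dispersion relation, exponential decay in $x'$, the partition of unity in Fock space of \cite{DG,FGS} and a compactness argument. Then the cutoff is removed by means of a bound on the number of photons in these ground states. The multiplicity is obtained from a theorem of Hiroshima \cite{H}.

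Later treatments of translation invariant models also begin by constructing approximating ground states. In \cite{LMS,HaS}, following \cite{GLL}, these are the ground states of a Hamiltonian with massive photons. For the present model with a simple electronic ground state, Amour, Faupin, Gr\'ebert and Guillot \cite{AFGG} shorten the first stage by proving a spectral gap for the cutoff Hamiltonian with the min-max principle. A different approach uses path integrals and a positivity preserving semigroup (see \cite{HP} and the references there), a structure that we do not have at our disposal here.

In this paper the first stage is removed. We apply the pull through formula to arbitrary vectors of a dense domain, where it is an algebraic identity, instead of applying it to eigenvectors. This creates an error term. If the vector is first multiplied by $(1+\tau W)^{-1}$, where $W$ is the sum of the inverse energies of the photons, then expanding a square bounds the error by the excess energy of the vector divided by $\tau$. The result is the inequality of theorem \ref{key}. On a suitable minimizing sequence it shows that a weak limit is not zero, and on the ground states it bounds the multiplicity.

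The other ideas are known. The use of a photon mass, of the pull through formula and of a lower bound on $E(P-k_3)-E(P)$ goes back to Fr\"ohlich \cite{F}. The overlap with a finite rank projection comes from \cite{BFS,AH}, and its use for the multiplicity from \cite{HS,H}. The passage from a minimizing sequence to a ground state is as in \cite{GLL}. As far as we know, theorem \ref{key} and the use of the factor $(1+\tau W)^{-1}$ are new. No result of the papers just quoted is used in the proof.

\section{The model and its self-adjoint realization}

\subsection{The electronic operator}

Let $a_1,a_2\in C^1(\R^2)$ be real, let $b=\partial_1a_2-\partial_2a_1$, and put $\Pi_j=-i\partial_j-ea_j(x')$ for $j=1,2$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, the electronic operator in $L^2(\R^2,\C^2)$ is
$$
h(b,V)=\frac1{2m}(\Pi_1^2+\Pi_2^2)-\frac e{2m}b(x')\sigma_3+V(x') .
$$

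\begin{hypo}\label{hyp}
The operator $h(b,V)$ is essentially self-adjoint on the space $C_0^\infty(\R^2,\C^2)$, and $e(b,V):=\inf\sigma(h(b,V))$ is an isolated eigenvalue of finite multiplicity.
\end{hypo}

This is hypothesis 2.1 of \cite{AGG}, less the requirement $e(b,V)<0$. We shift all energies by $e(b,V)$ and write $h=h(b,V)-e(b,V)$. If $Q_{el}$ is the orthogonal projection on $\ker h$, there is $\gamma>0$ such that
\begin{equation}\label{gap}
h\ge\gamma(1-Q_{el}) .
\end{equation}

\subsection{The reduced Hamiltonian}

We write $\xi=(k,\mu)\in\R^3\times\{1,2\}$, $k'=(k_1,k_2)$ and $\int d\xi=\sum_\mu\int d^3k$. Let $\F$ be the symmetric Fock space over $L^2(d\xi)$, with vacuum $\Omega$. We work in $L^2(\R^2,\C^2)\otimes\F$.

Let $\D$ be the algebraic tensor product of $C_0^\infty(\R^2,\C^2)$ with the space of those vectors of $\F$ that have finitely many nonzero components, each bounded and decaying faster than any power. Inequalities between operators are meant as inequalities between quadratic forms on $\D$.

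The annihilation operator
$$
(a(\xi)\psi)_n(\xi_1,\dots,\xi_n)=\sqrt{n+1}\,\psi_{n+1}(\xi,\xi_1,\dots,\xi_n)
$$
maps $\D$ into itself. As usual $a(u)=\int\overline{u(\xi)}a(\xi)\,d\xi$, and $a^*(u)$ is its adjoint. The operator $\dG(w)$ multiplies $\psi_n$ by $w(k_1)+\dots+w(k_n)$, and we set $N=\dG(1)$ and $H_{ph}=\dG(|k|)$. If $w\ge0$, if $\psi$ and $\eta$ have finitely many nonzero components and if $\psi\in D(\dG(w))$, then
\begin{equation}\label{dG}
\ip{\dG(w)\psi}{\eta}=\int w(k)\ip{a(\xi)\psi}{a(\xi)\eta}\,d\xi ,
\end{equation}
and the integral converges absolutely.

Throughout, the cutoff function $\rho$ satisfies
\begin{equation}\label{rho}
\int_{|k|\le1}\frac{|\rho(k)|^2}{|k|^2}\,d^3k+\int_{|k|\ge1}|k|\,|\rho(k)|^2\,d^3k<\infty .
\end{equation}
With $G(k)=(1+|k|)|k|^{-1/2}|\rho(k)|$, this says that $(1+|k|^{-1})G(k)^2$ is integrable. Given real orthonormal polarization vectors $\epsilon_\mu(k)\perp k$, put
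$$
f(\xi)=\frac{\rho(k)}{2\pi|k|^{1/2}}\,e^{-ik'\cdot x'}\epsilon_\mu(k) ,
$$
$$
A=a^*(f)+a(f),\qquad B=a^*(-ik\wedge f)+a(-ik\wedge f) .
$$
For $P\in\R$ let $\Pi_3=P-\dG(k_3)$ and $\Pi=(\Pi_1,\Pi_2,\Pi_3)$. The reduced Hamiltonian of \cite{AGG} acts on $\D$ as $H(P)=H_0(P)+H_I(P)$, where
\begin{align*}
H_0(P)&=h+\frac1{2m}\Pi_3^2+H_{ph},\\
H_I(P)&=-\frac gmA\cdot\Pi-\frac g{2m}\sigma\cdot B+\frac{g^2}{2m}:\!A\cdot A\!:\ .
\end{align*}

We need two identities, both expressed through
$$
v_s(\xi)=-\frac gm f(\xi)\cdot(\Pi-sgA)+\frac{ig}{2m}\sigma\cdot(k\wedge f(\xi)) .
$$
Since $k\cdot f=0$, we have $a(f)\cdot\Pi=\Pi\cdot a(f)$. Moreover $:\!A\cdot A\!:\ =a^*(f)\cdot A+A\cdot a(f)$. Hence $H_I(P)$ is symmetric on $\D$ and
\begin{equation}\label{HI}
\ip{\psi}{H_I(P)\psi}=2\re\int\ip{a(\xi)\psi}{v_{1/2}(\xi)\psi}\,d\xi .
\end{equation}
The relations $a(\xi)\dG(w)=(\dG(w)+w(k))a(\xi)$ and $[a(\xi),a^*(u)]=u(\xi)$ give the pull through formula: for $\psi\in\D$ and almost every $\xi$,
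\begin{equation}\label{pull}
a(\xi)H(P)\psi=\big(H(P-k_3)+|k|\big)a(\xi)\psi+v_1(\xi)\psi .
\end{equation}

\subsection{Self-adjointness}

Set
$$
\norm\psi_P^2=\ip{\psi}{(H_0(P)+1)\psi},\qquad S=\big(1+h(1+H_{ph})^{-1}\big)^{1/2} .
$$

\begin{lemma}\label{form}
There are constants $C,C_0>0$ such that, for $|g|\le1$, $0\le s\le1$, $P\in\R$ and $\chi,\psi\in\D$,
\begin{align}
|\ip{\chi}{v_s(\xi)\psi}|&\le C|g|\,G(k)\,\norm{S\chi}\,\norm\psi_P ,\label{v}\\
|\ip{\psi}{H_I(P)\psi}|&\le C_0|g|\,\norm\psi_P^2 .\label{rel}
\end{align}
\end{lemma}

When $b$ and $V$ are bounded, $\norm{\Pi_j\psi}\le C\norm\psi_P$ for $j=1,2$, and \eqref{v} is immediate, even without $S$. The operator $S$ serves only to include every pair $(b,V)$ allowed by hypothesis \ref{hyp}.

\begin{proof}
The Cauchy--Schwarz inequality and the commutation relations give
$$
\norm{a(u)\psi}\le\norm{|k|^{-1/2}u}\,\norm{H_{ph}^{1/2}\psi},\qquad
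\norm{a^*(u)\psi}^2=\norm{a(u)\psi}^2+\norm u^2\norm\psi^2 .
$$
Used at fixed $x'$, they show that $\norm{A_j\psi}\le C\norm\psi_P$. Also $\norm{\Pi_3\psi}\le\sqrt{2m}\,\norm\psi_P$ and $S\ge1$. So \eqref{v} holds for all the terms of $v_s$ except possibly those containing $\Pi_1$ and $\Pi_2$.

To treat these, observe that for $q\in\R^2$
$$
0\le h_q:=e^{-iq\cdot x'}he^{iq\cdot x'}=h+\frac{q_1\Pi_1+q_2\Pi_2}m+\frac{|q|^2}{2m} .
$$
Two consequences are, for $j=1,2$ and $t\ge1$,
$$
\pm\Pi_j\le\frac mt\,h+\frac t2,\qquad h_q\le h_q+h_{-q}=2h+\frac{|q|^2}m .
$$
Polarizing the first and then using the second, we get for $u,w\in C_0^\infty(\R^2,\C^2)$
\begin{align*}
|\ip{e^{ik'\cdot x'}u}{\Pi_jw}|
&\le Ct^{-1}\norm{(h+t^2)^{1/2}e^{ik'\cdot x'}u}\,\norm{(h+t^2)^{1/2}w}\\
&\le C(1+|k|)\,\norm{(1+h/t^2)^{1/2}u}\,\norm{(h+t^2)^{1/2}w} .
\end{align*}
Apply this to $\chi$ and $\psi$ at fixed photon variables, with $t^2$ the value of $1+H_{ph}$. The Cauchy--Schwarz inequality in the photon variables then gives \eqref{v}.

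Next, $a(\xi)S=\big(1+h(1+|k|+H_{ph})^{-1}\big)^{1/2}a(\xi)$, so that
$$
\norm{Sa(\xi)\psi}\le(1+|k|)^{1/2}\norm{a(\xi)S\psi} .
$$
By \eqref{HI}, \eqref{v} and the Cauchy--Schwarz inequality,
$$
|\ip{\psi}{H_I(P)\psi}|\le C|g|\Big(\int(1+|k|^{-1})G(k)^2\,d\xi\Big)^{1/2}\norm{H_{ph}^{1/2}S\psi}\,\norm\psi_P .
$$
Since $H_{ph}S^2\le H_{ph}+h\le H_0(P)$, this proves \eqref{rel}.
\end{proof}

From now on $|g|\le g_1:=\min(1,1/(2C_0))$. By \eqref{rel} we have, for every $P\in\R$,
\begin{equation}\label{low}
H(P)\ge-C_0|g|,\qquad H_0(P)+1\le2(H(P)+1) .
\end{equation}
We keep the notation $H(P)$ for the Friedrichs extension \cite[theorem X.23]{RS}. It is the self-adjoint extension whose quadratic form is the closure of the form on $\D$.

In \cite[theorem 2.4]{AGG} the reduced Hamiltonian is obtained as the unique self-adjoint extension of the same expression from a subspace of $\D$, namely the one with Schwartz photon components. It therefore coincides with our operator, up to the constant $e(b,V)$.

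\section{Main result}

\begin{theorem}\label{main}
Assume hypothesis \ref{hyp}, \eqref{rho} and
\begin{equation}\label{rho2}
\int_{|k|\le1}\frac{|\rho(k)|^2}{|k|^3}\,d^3k<\infty .
\end{equation}
For every $P_0\in(0,m)$ there is $g_0>0$ such that, if $|P|\le P_0$ and $|g|\le g_0$, then $E(P):=\inf\sigma(H(P))$ satisfies
$$
1\le\dim\ker\big(H(P)-E(P)\big)\le\dim\ker\big(h(b,V)-e(b,V)\big) .
$$
Thus $H(P)$ has a ground state, which is simple whenever $e(b,V)$ is simple.
\end{theorem}

\begin{remark}
This contains theorem 3.1 of \cite{AGG}, which has the same conclusion for some small $P_0$. The explicit smallness condition on $g$ imposed there for self-adjointness is absorbed in $g_0$. The bound $m$ on $P_0$ cannot be increased: for $g=0$ and $|P|>m$, the infimum $|P|-m/2$ is attained only on a null set of photon momenta and is not an eigenvalue.
\end{remark}

\section{Proof of the main theorem}

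Fix $P_0\in(0,m)$. Below, $C$ denotes constants that depend only on $m$, $\rho$, $\gamma$ and $P_0$. For $\delta\ge0$ define
$$
E_\delta(P)=\inf\big\{\ip{\phi}{(H(P)+\delta N)\phi}\ \big|\ \phi\in\D,\ \norm\phi=1\big\},
$$
$$
K_\delta=H(P)+\delta N-E_\delta(P),\qquad W_\delta=\dG\Big(\frac1{|k|+\delta}\Big) .
$$
Then $K_\delta\ge0$ and $E_0(P)=E(P)$. Exchanging the infima over $\delta$ and $\phi$ shows that $E_\delta(P)\downarrow E(P)$ as $\delta\downarrow0$.

Let $Q_\Omega$ be the orthogonal projection on $\Omega$, and let $Q=Q_{el}\otimes Q_\Omega$. The rank of $Q$ is $\dim\ker h<\infty$. Everything will follow from the next inequality.

\begin{theorem}\label{key}
Under the assumptions of theorem \ref{main} there are $g_2\in(0,g_1]$ and $C_1>0$ such that, for $|P|\le P_0$, $|g|\le g_2$, $\delta\ge0$, $0<\tau\le1$ and $\phi\in\D$,
\begin{equation}\label{ineq}
\norm{(1+\tau W_\delta)^{-1}\phi}^2\le\norm{Q\phi}^2+C_1|g|\,\norm\phi^2+\frac{C_1}\tau\ip{\phi}{K_\delta\phi} .
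\end{equation}
\end{theorem}

\begin{proof}[Proof of theorem \ref{main}, given theorem \ref{key}]
Let $g_0=\min(g_2,1/(2C_1))$.

\emph{Existence.} For $0<\delta\le1$ choose a unit vector $\phi_\delta\in\D$ with $\ip{\phi_\delta}{K_\delta\phi_\delta}\le\delta^3$. As $\delta\to0$,
\begin{equation}\label{min}
\norm{(H(P)-E(P))^{1/2}\phi_\delta}^2+\delta\ip{\phi_\delta}{N\phi_\delta}\le E_\delta(P)-E(P)+\delta^3\longrightarrow0 .
\end{equation}
Take $\tau=\delta^2$. Since $(1+\tau W_\delta)^{-2}\ge1-2\tau W_\delta\ge1-2\delta N$, it follows from \eqref{ineq} and \eqref{min} that
$$
\liminf_{\delta\to0}\norm{Q\phi_\delta}^2\ge1-C_1|g|\ge\frac12 .
$$
Let $\Phi$ be a weak limit of $\phi_\delta$ along a sequence $\delta\to0$. As $Q$ has finite rank, $Q\Phi\ne0$. The graph of $(H(P)-E(P))^{1/2}$ is a closed subspace, hence weakly closed, so by \eqref{min} it contains $(\Phi,0)$. Thus $\Phi$ is a ground state.

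\emph{Multiplicity.} For $\delta=0$, inequality \eqref{ineq} extends by continuity to the form domain of $H(P)$. Apply it to any ground state $\Phi$, so that the last term vanishes. Since $W_0$ is the multiplication by an almost everywhere finite function, $(1+\tau W_0)^{-1}\Phi\to\Phi$ as $\tau\to0$. Hence $\norm{Q\Phi}^2\ge\frac12\norm\Phi^2$. So $Q$ is injective on $\ker(H(P)-E(P))$, and the dimension of this space is at most the rank of $Q$.
\end{proof}

\subsection{Two estimates}

The first lemma plays the role of lemmas 4.2 and 4.3 of \cite{AGG}. Like the classical estimates of this kind (see \cite{F,LMS}), it comes from the quadratic dependence of $H(P)$ on $P$. Set $\kappa=(m-P_0)/(2m)$.

\begin{lemma}\label{energy}
There is $g_2\in(0,g_1]$ such that, for $|P|\le P_0$, $|g|\le g_2$, $\delta\ge0$ and $k\in\R^3$,
$$
E_\delta(P)\le\frac{P^2}{2m}\le\frac m2,\qquad E_\delta(P-k_3)-E_\delta(P)\ge-(1-\kappa)|k| .
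$$
\end{lemma}

\begin{proof}
For a unit vector $u\in C_0^\infty(\R^2,\C^2)$, the expectation of $H(P)+\delta N$ in $u\otimes\Omega$ is $\ip{u}{hu}+P^2/2m$. The infimum over $u$ gives the first bound.

For a unit vector $\phi\in\D$, the function $p\mapsto\ip{\phi}{(H(p)+\delta N)\phi}+C_0|g|$ is a quadratic polynomial with leading coefficient $1/2m$. By \eqref{low} it is nonnegative, so it has the form $(p-p_1)^2/2m+c$ with $c\ge0$. Its square root is therefore Lipschitz with constant $(2m)^{-1/2}$. The same is true of the infimum of these square roots over $\phi$, which is $r(p)=(E_\delta(p)+C_0|g|)^{1/2}$. Consequently
\begin{align*}
E_\delta(P-k_3)-E_\delta(P)&\ge2r(P)\big(r(P-k_3)-r(P)\big)\\
&\ge-\Big(\frac{P_0^2}{m^2}+\frac{2C_0|g|}m\Big)^{1/2}|k| .
\end{align*}
Since $P_0/m<1-\kappa$, the second bound holds for small $|g|$.
\end{proof}

The second lemma is the usual bound on the number of photons, stated for a vector that need not be an eigenvector.

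\begin{lemma}\label{number}
For $|P|\le P_0$, $|g|\le g_2$, $\delta\ge0$ and $\psi\in\D\cap D(W_\delta)$,
$$
\kappa\ip{\psi}{N\psi}\le2\re\ip{W_\delta\psi}{K_\delta\psi}+Cg^2\norm\psi_P^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{pull} and $a(\xi)N=(N+1)a(\xi)$,
$$
a(\xi)K_\delta\psi=L(k)a(\xi)\psi+v_1(\xi)\psi ,
$$
where $L(k)=H(P-k_3)+\delta N+|k|+\delta-E_\delta(P)$. Lemma \ref{energy} gives
$$
L(k)\ge\kappa(|k|+\delta) .
$$
Together with \eqref{low} and $E_\delta(P)\le m/2$, this implies
$$
S^2\le H_0(P-k_3)+1\le2L(k)+m+2\le C(1+|k|^{-1})L(k) .
$$
So \eqref{v} yields, for $\chi\in\D$,
$$
2|\ip{\chi}{v_1(\xi)\psi}|\le\ip{\chi}{L(k)\chi}+Cg^2(1+|k|^{-1})G(k)^2\norm\psi_P^2 .
$$
Taking $\chi=a(\xi)\psi$, we obtain for almost every $\xi$
\begin{align*}
2\re\ip{a(\xi)\psi}{a(\xi)K_\delta\psi}\ge{}&\kappa(|k|+\delta)\norm{a(\xi)\psi}^2\\
&-Cg^2(1+|k|^{-1})G(k)^2\norm\psi_P^2 .
\end{align*}
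Divide by $|k|+\delta$, integrate, and use \eqref{dG}. This proves the lemma, because
$$
\int\frac{(1+|k|^{-1})G(k)^2}{|k|}\,d^3k=\int\frac{(1+|k|)^3}{|k|^3}\,|\rho(k)|^2\,d^3k
$$
is finite by \eqref{rho} and \eqref{rho2}.
\end{proof}

\subsection{Proof of theorem \ref{key}}

Let $\phi\in\D$ and $\psi=(1+\tau W_\delta)^{-1}\phi$. The factor $(1+\tau W_\delta)^{-1}$ is a function of the photon momenta with values in $[0,1]$, equal to $1$ on the vacuum. Hence $\psi$ and $W_\delta\psi=(\phi-\psi)/\tau$ belong to $\D$, $\norm\psi_P\le\norm\phi_P$, and $Q_\Omega\psi=Q_\Omega\phi$. From $1-Q_\Omega\le N$ and \eqref{gap} we get
\begin{equation}\label{split}
\norm\psi^2\le\norm{Q_\Omega\phi}^2+\ip{\psi}{N\psi}\le\norm{Q\phi}^2+\frac1\gamma\ip{\phi}{h\phi}+\ip{\psi}{N\psi} .
\end{equation}

We bound the last two terms. Since $\phi=\psi+\tau W_\delta\psi$ and $K_\delta\ge0$,
\begin{align*}
\ip{\phi}{K_\delta\phi}
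&=\ip{\psi}{K_\delta\psi}+2\tau\re\ip{W_\delta\psi}{K_\delta\psi}+\tau^2\ip{W_\delta\psi}{K_\delta W_\delta\psi}\\
&\ge2\tau\re\ip{W_\delta\psi}{K_\delta\psi} .
\end{align*}
Lemma \ref{number} therefore gives
\begin{equation}\label{ph}
\kappa\ip{\psi}{N\psi}\le\frac1\tau\ip{\phi}{K_\delta\phi}+Cg^2\norm\phi_P^2 .
\end{equation}
Since $|P|\le m$ and $|\dG(k_3)|\le H_{ph}$, lemma \ref{energy} gives
$$
H_0(P)\ge h+\frac{P^2}{2m}+H_{ph}-\frac Pm\,\dG(k_3)\ge h+E_\delta(P) ,
$$
and then, by \eqref{rel},
\begin{equation}\label{el}
\ip{\phi}{h\phi}\le\ip{\phi}{K_\delta\phi}+C_0|g|\,\norm\phi_P^2 .
\end{equation}
Finally $\norm\phi_P^2\le2\ip{\phi}{K_\delta\phi}+(m+2)\norm\phi^2$ by \eqref{low} and $E_\delta(P)\le m/2$. Inserting \eqref{ph} and \eqref{el} in \eqref{split}, and using $\tau\le1$ and $|g|\le1$, we obtain \eqref{ineq}. \qed

\end{document}
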